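\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}

\title{Regular orbitals force many determinants\\ in antisymmetric wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neural network wave functions for $N$ fermions in $\R^d$ are sums of determinants whose orbitals depend on all particles. One such determinant represents any antisymmetric function if the orbitals may jump. It has been an open problem whether one, or any fixed number, is enough for continuous orbitals. We prove that the answer is no: in three dimensions more than $\sqrt{N/8}$ determinants are needed, even for uniform approximation. We also show that every smooth antisymmetric function is a sum of $d(N-1)$ determinants with Lipschitz orbitals, whereas $C^1$ orbitals generically require exponentially many as soon as $d\geq 2$. For smooth orbitals we determine the number of determinants up to a polynomial factor.
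\end{abstract}

\section{Introduction}
Wave functions built from neural networks have become an accurate tool for the many-electron Schr\"odinger equation, see \cite{Pfau,Hermann} and the survey \cite{Review}. The Pauli principle requires such a function to change sign when two particles are exchanged. The standard way to enforce this, which descends from the backflow of Feynman and Cohen \cite{FC}, is to write
\begin{equation}\label{eq:ansatz}
\Psi(x_1,\dots,x_N)=\sum_{k=1}^K\det\Big(\varphi^k_i(x_j;x_{\neq j})\Big)_{i,j=1}^N\, ,\qquad x_j\in\R^d\, .
\end{equation}
Here each \emph{orbital} $\varphi_i^k$ is symmetric in the $N-1$ particles $x_{\neq j}$, and is otherwise as general as the network allows. The authors of FermiNet asked how large $K$ must be for \eqref{eq:ansatz} to represent every antisymmetric function \cite[Appendix B]{Pfau}.

Hutter showed that $K=1$ is enough if the orbitals may be discontinuous, see \cite{Pfau,Hutter}. Networks produce continuous orbitals, however. For these he obtained $K=1$ when $d=1$ or $N=2$, and left the remaining cases open. Ye et al.\ \cite{Ye} proved that $dN+1$ determinants with continuous orbitals always suffice, and asked whether so many are necessary. Two recent papers point towards a much smaller number. Fu \cite{Fu} obtains uniform approximation with one determinant on the line and two in the plane, although he needs $dN+1$ for $d\geq3$. Carleo and Rossi \cite{CR} show that for $d=3$ one determinant gives density in the Sobolev space $H^1$, and two give density in $H^2$. An ansatz that is not a sum of determinants is studied in \cite{ChenLu}.

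The known lower bounds concern restricted orbitals. Zweig and Bruna \cite{ZB} treat orbitals that depend on a single particle. Huang, Landsberg and Lu \cite{HLL} count dimensions for homogeneous polynomial orbitals, see Remark~\ref{rem:HLL}. To our knowledge, it was not known for any $N$ and $d$ that a second determinant is needed when the orbitals are general continuous or differentiable functions.

Our approach comes from network dynamics. Von der Gracht, Nijholt and Rink \cite{GNR,GNR0} feed the even permutations of a list of scalar states to one node of a hypernetwork, and the odd permutations to another. The difference of the two responses is alternating, and therefore contains the Vandermonde product as a factor. They deduce in \cite{GNR} that, along a branch on which the states separate, this difference vanishes to an order equal to the sum of the pairwise orders of separation. Its leading coefficient is a polynomial in finitely many Taylor coefficients, and a single explicit ``even minus odd'' function shows that this coefficient is generically nonzero.

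We apply this analysis to particles that separate in pairs. The order of vanishing is again additive, but for $d\geq 2$ the leading coefficient is a tensor with exponentially many entries. Even minus odd functions realise every such tensor, while the tensor of a differentiable determinant depends on only $O(dN^2)$ numbers. For continuous orbitals there are no Taylor coefficients to count. We then use the even minus odd construction on a whole family of configurations, chosen so that only even permutations map it to itself. This gives an antisymmetric function without zeros on the family. Determinants also register the even permutations, and a characteristic class forces them to have common zeros. This last step is the covering argument of A.~S.~Schwarz \cite{Genus}, known from Smale's work on root finding \cite{Smale}. The vector bundle that we use also governs $k$-regular embeddings \cite{CH,BCLZ}.

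The outcome is Theorem~\ref{thm:main}. For $d=3$, the number of determinants needed to represent all smooth antisymmetric functions is as follows, where $r=\lfloor N/2\rfloor$.
\begin{center}
\begin{tabular}{l|l|l}
orbitals & lower bound & upper bound\\ \hline
arbitrary \cite{Hutter} & $1$ & $1$\\
continuous, or locally Lipschitz & $\sqrt{N/8}$ & $3(N-1)$\\
$C^1$ & $3^{r-1}/r^2$ & $m(N,3)$\\
$C^\infty$ & $m(N,3)/N^4$ & $m(N,3)$
\end{tabular}
\end{center}
The number $m(N,d)$ is the multiplicity of the sign representation in the diagonal coinvariant ring, and is at least the $N$th Catalan number. Thus no fixed number of continuous determinants is universal, and the passage from Lipschitz to $C^1$ orbitals raises the cost from at most linear to at least exponential. We do not determine the exact growth rate in the second and third rows.

{\it Structure of the article.} Section~\ref{sec:first} shows the obstruction for four particles. Section~\ref{sec:prelim} fixes notation and states the results that we use from the literature. Section~\ref{sec:main} contains the main theorem and its proof. Section~\ref{sec:more} treats particles in the plane, and Section~\ref{sec:disc} discusses the scope of the results.

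\section{A first example}\label{sec:first}
Consider four particles in $\R^3$ and a single matrix $\Phi(x)=(\varphi_i(x_j;x_{\neq j}))$ with $C^1$ entries and columns $\Phi_1,\dots,\Phi_4$. We fix points $c_1\neq c_2$ and let two pairs of particles separate from them,
\[
x(v)=(c_1-v_1,\ c_1+v_1,\ c_2-v_2,\ c_2+v_2)\, .
\]
Exchanging the first two particles exchanges the first two columns. It also replaces $v_1$ by $-v_1$. Hence $\Phi_2-\Phi_1=C_1v_1+o(|v_1|)$ as $v\to0$, for some $4\times 3$ matrix $C_1$, and likewise $\Phi_4-\Phi_3=C_2v_2+o(|v_2|)$. Writing $a_1$ and $a_2$ for the values of $\Phi_1$ and $\Phi_3$ at $v=0$, we find
\begin{equation}\label{eq:firstexp}
\det\Phi(x(v))=\det(a_1,C_1v_1,a_2,C_2v_2)+o(|v_1||v_2|)\, .
\end{equation}
The leading term is a bilinear form in $(v_1,v_2)$. It vanishes if $a_1$ and $a_2$ are dependent. Otherwise we may compute modulo their span, which leaves a $2\times2$ determinant. In both cases the form has rank at most two.

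Next, choose smooth bump functions $\eta_1,\eta_2$ on $\R^3$ with disjoint supports, such that $\eta_j=1$ near $c_j$, and put
\[
q(x)=\tfrac1{16}\,\langle x_2-x_1,x_4-x_3\rangle\,\eta_1(x_1)\eta_1(x_2)\eta_2(x_3)\eta_2(x_4)\, .
\]
Let $\psi$ be the sum of $q$ over the even permutations of the particles, minus its sum over the odd ones. For small $v$, only the four permutations that preserve both pairs contribute at $x(v)$, and each contributes $\frac14\langle v_1,v_2\rangle$. So
\[
\psi(x(v))=\langle v_1,v_2\rangle\, ,
\]
which has rank three. Therefore the smooth antisymmetric function $\psi$ is not a single determinant with $C^1$ orbitals. In Section~\ref{sec:main} we repeat this comparison with $\lfloor N/2\rfloor$ pairs.

\section{Preliminaries}\label{sec:prelim}
Throughout, $N\geq2$, and functions take values in a field $\KK$, which is $\R$ or $\C$. The symmetric group $S_N$ acts on $X=(\R^d)^N$ by $(\sigma x)_{\sigma(j)}=x_j$. We write $F=F(\R^d,N)\subset X$ for the set of configurations of distinct points. The action on $F$ is free. A function $\psi$ is \emph{antisymmetric} if $\psi(\sigma x)=\sgn(\sigma)\psi(x)$ for all $\sigma$, in which case it vanishes outside $F$. Every function $q$ on $X$ gives an antisymmetric function
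\begin{equation}\label{eq:alt}
\Alt q\,(x)=\sum_{\sigma\text{ even}}q(\sigma x)-\sum_{\sigma\text{ odd}}q(\sigma x)\, .
\end{equation}

\begin{defi}
An \emph{orbital matrix} is a map $\Phi\colon X\to\KK^{N\times N}$ whose columns satisfy
\begin{equation}\label{eq:equiv}
\Phi_{\sigma(j)}(\sigma x)=\Phi_j(x)\qquad\text{for all }\sigma\in S_N\text{ and all }j\, .
\end{equation}
By a \emph{determinant} we mean the function $\det\Phi$ of an orbital matrix. We say that it is continuous, Lipschitz, $C^1$ or smooth if $\Phi$ is so. Lipschitz always means Lipschitz on bounded sets.
\end{defi}

\noindent Orbital matrices are exactly the matrices in \eqref{eq:ansatz}. If $P_\sigma$ denotes the permutation matrix with $P_\sigma e_j=e_{\sigma(j)}$, then \eqref{eq:equiv} reads $\Phi(\sigma x)P_\sigma=\Phi(x)$. So determinants are antisymmetric. Multiplying a row by a symmetric function gives another orbital matrix.

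Let $\mathcal P$ be the ring of polynomials on $X$. Let $\mathcal S$ and $\mathcal A$ consist of the symmetric and the antisymmetric ones, and let $\mathcal S_+\subset\mathcal S$ consist of those without constant term. We define
\[
M=\mathcal A/\mathcal S_+\mathcal A\, ,\qquad m(N,d)=\dim M\, .
\]
Since $\Alt$ maps $\mathcal S_+\mathcal P$ onto $\mathcal S_+\mathcal A$, the space $M$ is the antisymmetric part of the diagonal coinvariant ring $\mathcal P/\mathcal S_+\mathcal P$.

\begin{ex}
For $d=1$, every antisymmetric polynomial is a symmetric multiple of the Vandermonde product. This is the factorisation used in \cite{GNR}, and it says that $m(N,1)=1$.
\end{ex}

\noindent We use the following three theorems.
\begin{enumerate}
\item[(A)] (Haiman \cite{Haiman}) The number $m(N,2)$ equals the Catalan number $\mathrm{Cat}_N=\frac1{N+1}\binom{2N}{N}$.
\item[(B)] (G.~W.~Schwarz \cite{Schwarz}) If a finite group acts linearly on $\R^n$ and $f_1,\dots,f_s$ generate the invariant polynomials, then every smooth invariant function has the form $\Theta(f_1,\dots,f_s)$ with $\Theta$ smooth.
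\item[(C)] (\cite[Theorem 6.1]{BLZ}, building on work of F.~Cohen) Let $p$ be a prime, let $d\geq 2$, and let $\Z/p$ permute the points of $F(\R^d,p)$ cyclically. Then the natural map $H^i(B\Z/p;\Fp)\to H^i\big(F(\R^d,p)/(\Z/p);\Fp\big)$ is injective for $i\leq(d-1)(p-1)$.
\end{enumerate}
The second part of the next lemma is a special case of a theorem of Po\'enaru \cite{Poenaru}. We include the short argument.

\begin{lem}\label{lem:generators}
For $d\geq2$ we have $\mathrm{Cat}_N\leq m(N,d)\leq(N!)^{d-1}$. Every smooth antisymmetric function is a sum of $m(N,d)$ smooth determinants.
\end{lem}

\begin{proof}
Setting all but two coordinates of each particle to zero maps $M$ onto the corresponding space for $d=2$. So the lower bound follows from (A). The ring $\mathcal P/\mathcal S_+\mathcal P$ is a quotient of the $d$th tensor power of the coinvariant ring for $d=1$, which is the regular representation. That tensor power contains the sign representation $(N!)^{d-1}$ times.

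The space $\mathcal A$ is spanned by the homogeneous polynomials $\det(x_j^{\alpha_i})_{i,j}$, where the $\alpha_i$ are multi-indices. Choose $\Delta_1,\dots,\Delta_m$ among them that give a basis of $M$. By induction on the degree, they generate $\mathcal A$ as an $\mathcal S$-module. Let $S_N$ act on an extra variable $t\in\R$ by the sign. The invariant polynomials on $X\times\R$ are generated by $t^2$, the $t\Delta_a$, and generators of $\mathcal S$. Apply (B) to the invariant function $t\psi(x)$ and differentiate at $t=0$. This gives $\psi=\sum_as_a\Delta_a$ with $s_a$ smooth and symmetric. Finally, absorb $s_a$ into a row of $\Delta_a$.
\end{proof}

\section{The number of determinants}\label{sec:main}
We now turn to arbitrary $N$. A property of smooth antisymmetric functions is called \emph{generic} if it holds on an open and dense set, for uniform convergence of all derivatives on compact sets.

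\begin{defi}
We denote by $K_0$, $K_{\Lip}$, $K_1$ and $K_\infty$ the least number $K$ such that every smooth antisymmetric function on $(\R^d)^N$ is a sum of $K$ determinants that are continuous, Lipschitz, $C^1$ and smooth, respectively.
\end{defi}

\noindent Clearly $K_0\leq K_{\Lip}\leq K_1\leq K_\infty$. The following theorem holds for both choices of $\KK$.

\begin{thr}\label{thm:main}
Let $N\geq2$, $d\geq2$ and $r=\lfloor N/2\rfloor$.
\begin{enumerate}
\item[(i)] Suppose that $d\geq3$, that $p$ is an odd prime, and that $1\leq K\leq p-1$ and $2pK\leq N$. Then there is a real, smooth, compactly supported antisymmetric function $\psi\neq0$ such that
\begin{equation}\label{eq:noapprox}
\sup|\psi-\Psi|\geq\sup|\psi|
\end{equation}
for every sum $\Psi$ of $K$ continuous determinants. In particular, $K_0>\sqrt{N/8}$ for $d\geq3$.
\item[(ii)] We have $K_{\Lip}\leq d(N-1)$. Moreover, every continuous antisymmetric function is a sum of $d(N-1)$ continuous determinants.
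\item[(iii)] If $K<d^{r-1}/r^2$, then a generic smooth antisymmetric function is not a sum of $K$ determinants of class $C^1$. In particular, $K_1\geq d^{r-1}/r^2$.
\item[(iv)] We have
\[
\frac{m(N,d)}{N\binom{N+d-1}{d}}\leq K_\infty\leq m(N,d)\, .
\]
For $d=2$ this gives $K_\infty=4^{N+O(\log N)}$.
\end{enumerate}
\end{thr}

\noindent Inequality \eqref{eq:noapprox} says that $K$ continuous determinants approximate $\psi$ no better than the zero function does. By the prime number theorem, part (i) also gives $K_0\geq(1-o(1))\sqrt{N/2}$ for $d\geq 3$.

\begin{ex}
Take $d=3$. With $p=3$ and $K=1$, part (i) shows that a single continuous determinant is not universal for any $N\geq6$, even with complex orbitals. For $N=100$ we may take $p=7$ and $K=6$. The theorem then gives
\[
7\leq K_0\leq K_{\Lip}\leq297\, ,\qquad K_1>9\cdot10^{19}\, ,\qquad K_\infty>5\cdot10^{49}\, .
\]
\end{ex}

\noindent The proof uses four lemmas. The first two extend the computation of Section~\ref{sec:first}. Fix distinct points $c_1,\dots,c_{N-r}\in\R^d$. For $v=(v_1,\dots,v_r)\in(\R^d)^r$, define $x(v)\in X$ by
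\[
x(v)_{2j-1}=c_j-v_j\, ,\qquad x(v)_{2j}=c_j+v_j\qquad(1\leq j\leq r)\, ,
\]
and by $x(v)_N=c_{r+1}$ if $N$ is odd. Let $v^{(j)}$ arise from $v$ by changing the sign of $v_j$. Then $x(v^{(j)})$ arises from $x(v)$ by exchanging the $j$th pair.

Let $\mathcal T$ be the space of $r$-linear forms $(\R^d)^r\to\KK$, which has dimension $d^r$. If $\psi$ is smooth and antisymmetric, then $\psi(x(v))$ is odd in each $v_j$. Its Taylor polynomial of degree $r$ at $v=0$ is therefore an element $T_\psi\in\mathcal T$, and
\begin{equation}\label{eq:Tpsi}
\psi(x(\lambda v))=\lambda^rT_\psi(v)+o(\lambda^r)\qquad\text{as }\lambda\to0\, .
\end{equation}
For a tuple $B=(B_1,\dots,B_r)$ of $r\times d$ matrices over $\KK$, we write
\[
T_B(v)=\det(B_1v_1,\dots,B_rv_r)\, .
\]

\begin{lem}\label{lem:leading}
Let $\Phi$ be an orbital matrix which near $x(0)$ has the form
\begin{equation}\label{eq:cusp}
\Phi(x)=\Theta\big(x,(|x_a-x_b|)_{a<b}\big)\qquad\text{with }\Theta\text{ of class }C^1\, .
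\end{equation}
Then there is a tuple $B$ such that $\det\Phi(x(v))=T_B(v)+o(|v_1|\cdots|v_r|)$ as $v\to0$.
\end{lem}

\begin{proof}
Let $\xi(v)$ be the argument of $\Theta$ at $x(v)$. Its components are smooth near $v=0$, except for the $r$ distances $2|v_l|$, and these take the same values at $v$ and $v^{(j)}$. Hence $\xi(v)-\xi(v^{(j)})$ is a fixed linear function of $v_j$ up to an error $o(|v_j|)$. By \eqref{eq:equiv},
\[
\Phi_{2j}(x(v))-\Phi_{2j-1}(x(v))=\Theta_{2j}(\xi(v))-\Theta_{2j}(\xi(v^{(j)}))=C_jv_j+o(|v_j|)
\]
for some $N\times d$ matrix $C_j$. Subtract column $2j-1$ from column $2j$ for every $j\leq r$. The $N-r$ columns with odd index converge to vectors $a_1,\dots,a_{N-r}$, so
\[
\det\Phi(x(v))=\pm\det(C_1v_1,\dots,C_rv_r,a_1,\dots,a_{N-r})+o(|v_1|\cdots|v_r|)\, .
\]
If the $a_j$ are dependent, take $B=0$. Otherwise choose an invertible matrix $A$ that maps them to the last $N-r$ standard basis vectors. Let $B_j$ consist of the first $r$ rows of $AC_j$, and absorb the factor $\pm(\det A)^{-1}$ into $B_1$.
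\end{proof}

\noindent In particular, if $|v_j|$ has order $\lambda^{p_j}$, then the determinant is $O(\lambda^{p_1+\dots+p_r})$. This is the additivity of orders from \cite{GNR}. As in that paper, an explicit function shows which leading coefficients occur.

\begin{lem}\label{lem:onto}
Every $T\in\mathcal T$ equals $T_\psi$ for some smooth antisymmetric $\psi$.
\end{lem}

\begin{proof}
Choose bump functions $\eta_1,\dots,\eta_{N-r}$ with disjoint supports and $\eta_j=1$ near $c_j$. Put
\[
q(x)=4^{-r}\,T(x_2-x_1,\dots,x_{2r}-x_{2r-1})\prod_{a=1}^N\eta_{\lceil a/2\rceil}(x_a)
\]
and $\psi=\Alt q$. For small $v$, only the $2^r$ permutations that preserve every pair contribute to $\psi(x(v))$. Each contributes $2^{-r}T(v)$.
\end{proof}

\noindent The third lemma concerns continuous orbitals. Let $Z\subset F$ be compact and invariant under a subgroup $H\leq S_N$. We write
\[
E_\KK=(Z\times\KK^N)/H\longrightarrow Z/H\, ,\qquad h(x,w)=(hx,P_hw)\, ,
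\]
for the associated vector bundle. We call $Z$ an \emph{even family} if it is nonempty and $Z\cap\sigma Z=\emptyset$ for all odd $\sigma$.

\begin{lem}\label{lem:obstruction}
Let $Z$ be an even family. Suppose that some product of $K$ Chern classes of $E_\C$, each of positive degree and reduced modulo a fixed prime, is nonzero. Then there is a real, smooth, compactly supported antisymmetric $\psi\neq0$ for which \eqref{eq:noapprox} holds for all sums $\Psi$ of $K$ continuous determinants with complex orbitals. The same is true for real orbitals, with the Stiefel--Whitney classes of $E_\R$ in place of the Chern classes.
\end{lem}

\begin{proof}
Let $Z^+$ be the union of the sets $\sigma Z$ with $\sigma$ even, and $Z^-$ the union of those with $\sigma$ odd. These compact sets are disjoint. Choose a smooth compactly supported $q\colon X\to[0,1]$ that equals $1$ on $Z^+$ and $0$ on $Z^-$, and put $\psi=\frac{2}{N!}\Alt q$. Then $|\psi|\leq1$ everywhere and $\psi=1$ on $Z$. So it suffices to show that any $K$ continuous determinants $\det\Phi^1,\dots,\det\Phi^K$ have a common zero in $Z$.

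Suppose they do not. Then the open sets $V_k=\{x\in Z:\det\Phi^k(x)\neq0\}/H$ cover $Z/H$. Since $\Phi^k(hx)P_h=\Phi^k(x)$, the map $[x,w]\mapsto\Phi^k(x)w$ is well defined, and it trivialises $E_\KK$ over $V_k$. The $k$th class in the product therefore vanishes on $V_k$, and so it comes from $H^*(Z/H,V_k)$. The product then comes from $H^*(Z/H,V_1\cup\dots\cup V_K)=0$, a contradiction.
\end{proof}

\noindent The last lemma is a uniform version of \cite[Lemma 1]{Ye}. Dimension counts of this kind are developed in \cite{DG}, and we refer to \cite[Section 2.8]{BCR} for the dimension of semialgebraic sets.

\begin{lem}\label{lem:directions}
Let $L=d(N-1)$. There are unit vectors $u_1,\dots,u_L\in\R^d$ and a constant $c>0$ with the following property. For every $x\in F$ there is an index $k$ such that $|\langle u_k,x_a-x_b\rangle|\geq c|x_a-x_b|$ for all $a,b$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the closure of the image of $F$ under $x\mapsto\big((x_a-x_b)/|x_a-x_b|\big)_{a<b}$. This map is semialgebraic and invariant under translations and dilations. So $\Sigma$ is a compact semialgebraic set of dimension at most $L-1$. Consider the points $(\omega,u_1,\dots,u_L)\in\Sigma\times(\R^d)^L$ for which every $u_k$ is orthogonal to at least one of the unit vectors $\omega_{ab}$. They form a semialgebraic set of dimension at most $L-1+L(d-1)<Ld$. Its projection to $(\R^d)^L$ therefore misses a tuple of nonzero vectors, which we normalise. For this tuple, the continuous function $\omega\mapsto\max_k\min_{a<b}|\langle u_k,\omega_{ab}\rangle|$ is positive on $\Sigma$. Let $c$ be its minimum.
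\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the two parts that count Taylor coefficients.

\medskip\noindent{\it Part (iii).} Suppose that $Kdr^2<d^r$. The $d^r$ coefficients of the form $T_{B^1}+\dots+T_{B^K}$ are polynomials in the $Kdr^2$ entries of $B^1,\dots,B^K$. They are thus algebraically dependent, and so a nonzero polynomial $Q$ on $\mathcal T$ vanishes on all such sums. If $\psi$ is a sum of $K$ determinants of class $C^1$, then \eqref{eq:Tpsi} and Lemma~\ref{lem:leading} show that $Q(T_\psi)=0$. The linear map $\psi\mapsto T_\psi$ is continuous, and it is onto by Lemma~\ref{lem:onto}. Hence the condition $Q(T_\psi)\neq0$ is open and dense.

\medskip\noindent{\it Part (iv).} The upper bound is Lemma~\ref{lem:generators}. For the lower bound, let $D$ be the largest degree that occurs in the graded space $M$. For a smooth antisymmetric $\psi$, let $[\psi]\in M$ be the class of its Taylor polynomial of degree $D$ at the origin. The map $\psi\mapsto[\psi]$ is linear and onto. The Taylor polynomial of degree $D$ of a smooth orbital matrix $\Phi$ is again an orbital matrix, and it gives the same class $[\det\Phi]$. So we may assume that $\Phi$ is polynomial.

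We claim that
\begin{equation}\label{eq:reduce}
\Phi_{ij}(x)=\sum_{|\alpha|<N}s_{i\alpha}(x)\,x_j^\alpha\qquad\text{with }s_{i\alpha}\in\mathcal S\, .
\end{equation}
By \eqref{eq:equiv} it is enough to show this for $j=1$. The entry $\Phi_{i1}$ is symmetric in $x_2,\dots,x_N$. It is therefore a polynomial in $x_1$ and the power sums $\sum_{a\geq2}x_a^\beta=\sum_{a\geq1}x_a^\beta-x_1^\beta$, see \cite[Chapter II]{Weyl}. So it is an $\mathcal S$-linear combination of monomials $x_1^\alpha$. For a linear form $\ell$ on $\R^d$, the identity $\prod_{a=1}^N(\ell(x_1)-\ell(x_a))=0$ writes $\ell(x_1)^N$ as an $\mathcal S$-linear combination of lower powers of $\ell(x_1)$. The $N$th powers of linear forms span all forms of degree $N$, so \eqref{eq:reduce} follows by induction on $|\alpha|$.

Expanding the determinant row by row now gives
\[
[\det\Phi]=\sum_{\alpha_1,\dots,\alpha_N}s_{1\alpha_1}(0)\cdots s_{N\alpha_N}(0)\,\big[\det(x_j^{\alpha_i})_{i,j}\big]\, .
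\]
This is a polynomial function of the $N\binom{N+d-1}{d}$ numbers $s_{i\alpha}(0)$. As in part (iii), sums of $K$ such classes can fill $M$ only if $KN\binom{N+d-1}{d}\geq m(N,d)$. The statement for $d=2$ follows from (A).

\medskip\noindent{\it Part (i).} Let $t\in H^2(B\Z/p;\Fp)$ be the first Chern class of a faithful character of $\Z/p$. All powers of $t$ are nonzero. By (C), the image $u$ of $t^{p-1}$ in the cohomology of $F(\R^3,p)/(\Z/p)$ is nonzero. Hence $\langle u,z\rangle\neq0$ for some singular cycle $z$ of dimension $2(p-1)$ with coefficients in $\Fp$. Let $Y\subset F(\R^3,p)$ be the preimage of the support of $z$. It is compact and invariant under $\Z/p$.

We regard $\R^3$ as a subspace of $\R^d$. For $y\in Y$ and $b\in\R^d$, let $y+b$ denote the translated cluster of $p$ points. Define
\[
Z=\big\{(y^1+b_1,\ y^1+b_1',\ \dots,\ y^K+b_K,\ y^K+b_K',\ x^\circ):y^1,\dots,y^K\in Y\big\}\, ,
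\]
where $x^\circ$ is a fixed list of $N-2pK$ distinct points. We choose the vectors $b_i,b_i'$ such that the $2K$ clusters stay in disjoint balls that avoid $x^\circ$. The group $H=(\Z/p)^K$ acts on $Z$, its $i$th factor permuting both copies of $y^i$ at once, and $Z/H=(Y/(\Z/p))^K$.

Suppose that $x$ and $\sigma x$ both lie in $Z$. Then $\sigma$ fixes the labels of $x^\circ$ and preserves each cluster. Since the points of $y^i$ are distinct, $\sigma$ acts on the two copies of $y^i$ by the same permutation. So $\sigma$ is even, and $Z$ is an even family.

The regular representation of $\Z/p$ is the sum of all its characters. Its total Chern class modulo $p$ is thus $\prod_{a=0}^{p-1}(1+at)=1-t^{p-1}$. The bundle $E_\C$ is the sum of a trivial bundle and two copies of the regular representation of each factor of $H$. If $u_i$ denotes the pullback of $u$ from the $i$th factor of $Z/H$, then
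\[
c(E_\C)=\prod_{i=1}^K(1-u_i)^2\, ,\qquad c_{p-1}(E_\C)=-2(u_1+\dots+u_K)\, .
\]
For degree reasons, $u_1\cdots u_K$ is the only monomial of degree $K$ in the $u_i$ that pairs nontrivially with $z\times\dots\times z$. Hence
\[
\big\langle c_{p-1}(E_\C)^K,\ z\times\dots\times z\big\rangle=(-2)^KK!\,\langle u,z\rangle^K\neq0\quad\text{in }\Fp\, ,
\]
because $p$ is odd and $K<p$. Lemma~\ref{lem:obstruction} now gives \eqref{eq:noapprox} for complex orbitals, and so also for real ones.

If $N\geq18$, then Bertrand's postulate gives an odd prime with $\sqrt{N/8}<p\leq\sqrt{N/2}$. Taking $K=p-1$ shows that $K_0\geq p$. For $6\leq N<18$, the choice $p=3$, $K=1$ gives $K_0\geq2>\sqrt{N/8}$. For $N<6$ the bound is trivial.

\medskip\noindent{\it Part (ii).} Take $u_1,\dots,u_L$ from Lemma~\ref{lem:directions}. For a given $k$, sort the numbers $s_j=\langle u_k,x_j\rangle$ as $s_{(0)}\leq\dots\leq s_{(N-1)}$. The gaps $\gamma_i=s_{(i)}-s_{(i-1)}$, for $1\leq i<N$, are symmetric Lipschitz functions of $x$. We number the rows of our matrices from $0$ to $N-1$, and define a Lipschitz orbital matrix $R=R^k$ by
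\[
R_{0j}=1\, ,\qquad R_{ij}=\min\big(\max(s_j-s_{(i-1)},0),\ \gamma_i\big)\quad(1\leq i<N)\, .
\]
Let $U_k\subset F$ be the open set on which all gaps are positive. On $U_k$, let $\rho_j\in\{0,\dots,N-1\}$ be the rank of $s_j$. Let $\chi$ be the matrix with $\chi_{ij}=1$ if $\rho_j\geq i$, and $\chi_{ij}=0$ otherwise. Then $\chi$ satisfies \eqref{eq:equiv}, it is locally constant, and $\varepsilon=\det\chi=\pm1$. Moreover, $R=\diag(1,\gamma_1,\dots,\gamma_{N-1})\chi$. Thus $D_k=\det R^k$ equals $\varepsilon\gamma_1\cdots\gamma_{N-1}$ on $U_k$, and it vanishes elsewhere. (Products of sorted gaps also underlie the ansatz of \cite{Sortlet}.) The function $G=(D_1^2+\dots+D_L^2)^{1/2}$ is positive on $F$. Any antisymmetric $\psi$ is the sum of the antisymmetric functions
\[
\psi_k=\psi D_k^2/G^2\ \text{ on }F\, ,\qquad\psi_k=0\ \text{ outside }F\, .
\]
It remains to write each $\psi_k$ as one determinant.

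For continuous $\psi$ we follow \cite{Hutter,Ye}. The function $\psi_k$ is continuous, since $|\psi_k|\leq|\psi|$, and it vanishes outside $U_k$. Where $\psi_k\neq0$, put
\[
\Phi=|\psi_k|^{1/N}\diag\big(\varepsilon\psi_k/|\psi_k|,1,\dots,1\big)\chi\, ,
\]
and put $\Phi=0$ elsewhere. This is a continuous orbital matrix with determinant $\psi_k$.

Now let $\psi$ be smooth. We work in a fixed ball around the origin of $X$, and write $\lesssim$ for inequalities up to a constant that does not depend on the point $x$ in this ball. Let $\delta(x)=\min_{a<b}|x_a-x_b|$. We claim that every Lipschitz orbital matrix $\Phi$ satisfies
\begin{equation}\label{eq:bounds}
|\det\Phi|\lesssim G\quad\text{on }F\, ,\qquad|\nabla\det\Phi|\lesssim G/\delta\quad\text{almost everywhere on }F\, .
\end{equation}
Indeed, fix $x\in F$, and let $l$ be the index given by Lemma~\ref{lem:directions}. List the particles as $j_0,\dots,j_{N-1}$ in their order along $u_l$, and put $\ell_i=|x_{j_i}-x_{j_{i-1}}|\geq\delta$. The lemma gives $\ell_1\cdots\ell_{N-1}\lesssim|D_l|\leq G$. Up to sign, $\det\Phi$ is the determinant of the columns $\Phi_{j_0}$ and $\Phi_{j_i}-\Phi_{j_{i-1}}$. If $\tau$ is the transposition of $j_i$ and $j_{i-1}$, then \eqref{eq:equiv} gives
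\[
|\Phi_{j_i}(x)-\Phi_{j_{i-1}}(x)|=|\Phi_{j_i}(x)-\Phi_{j_i}(\tau x)|\lesssim\ell_i\, .
\]
Hadamard's inequality yields the first bound. A derivative of $\det\Phi$ is a sum of $N$ determinants, in each of which one of these columns is replaced by its bounded derivative. This loses at most one factor $\ell_i\geq\delta$, and the second bound follows.

The bounds \eqref{eq:bounds} apply to all $D_l$. By Lemma~\ref{lem:generators} they also apply to $\psi$. So the symmetric function $w=\psi D_k/G^2$, which is Lipschitz near each point of $F$, satisfies $|w|\lesssim1$ and $|\nabla w|\lesssim1/\delta$. On $U_k$ we define
\[
h=\Big(\sum_{i=1}^{N-1}\gamma_i^{-1}\Big)^{-1}\, ,\qquad f=(w-1)h\, .
\]
We have $h\leq\min_i\gamma_i\leq\delta$, and $\nabla h=\sum_i(h/\gamma_i)^2\nabla\gamma_i$ is bounded. Hence $|f|\lesssim\min_i\gamma_i$ and $|\nabla f|\lesssim1$. The set $U_k$ is a union of open convex chambers on which the ranks are constant. On each chamber, $f\rho_j$ is Lipschitz in our ball, and it tends to zero at the boundary of the chamber. So its extension by zero is Lipschitz. Therefore
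\[
\Phi_{0j}=1\, ,\qquad\Phi_{ij}=R_{ij}+f\rho_j\quad(1\leq i<N)
\]
defines a Lipschitz orbital matrix. Outside $U_k$ it equals $R$, and its determinant is $0=\psi_k$. On $U_k$ we have $\rho_j=\sum_{i\geq1}\chi_{ij}$. So $\Phi$ is the product of a block diagonal matrix with $\chi$, the blocks being $1$ and $\diag(\gamma_1,\dots,\gamma_{N-1})+fJ$, where all entries of $J$ equal $1$. We conclude that
\[
\det\Phi=\varepsilon\gamma_1\cdots\gamma_{N-1}\Big(1+f\sum_i\gamma_i^{-1}\Big)=wD_k=\psi_k\, ,
\]
which finishes the proof.
\end{proof}

\begin{remk}\label{rem:cusp}
The orbitals of FermiNet \cite{Pfau} take the distances between electrons as inputs, so they need not be $C^1$. Away from the nuclei they do have the form \eqref{eq:cusp}. The proof of part (iii) therefore applies to them, whatever the width and depth of the network. It also rules out approximation at leading order. Indeed, if $Q(T_\psi)\neq0$, then $T_\psi$ has positive distance from the zero set of $Q$. So there is a $\kappa>0$ such that every sum $\Psi$ of $K$ determinants of the form \eqref{eq:cusp} satisfies
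\[
\limsup_{v\to0}\frac{|\psi(x(v))-\Psi(x(v))|}{|v_1|\cdots|v_r|}\geq\kappa\, .
\]
\end{remk}

\begin{remk}
The proof of part (i) shows that $K$ continuous determinants have a common zero on $Z$. So \eqref{eq:noapprox} also holds when $\Psi$ is any odd function of the $K$ determinants, with arbitrary further dependence on symmetric features. This covers the ansatz of \cite{Fu}, whose bounded number of determinants for $d\leq2$ thus has no analogue for $d=3$. Moreover, any antisymmetric function without zeros on $Z$ can serve as an obstruction. By the Weierstrass theorem there are polynomials with this property.
\end{remk}

\begin{remk}\label{rem:HLL}
For $d=3$ and homogeneous polynomials of large degree, a lower bound of $N^{3N-3}$ determinants is stated in \cite{HLL}. The parameter count there is carried out for orbitals that all have the same degree, and some such restriction is necessary. Indeed, the proof of Lemma~\ref{lem:generators} writes every homogeneous antisymmetric polynomial as a sum of $m(N,3)\leq(N!)^2<N^{3N-3}$ determinants with homogeneous polynomial orbitals. Parts (iii) and (iv) make no assumption on degrees.
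\end{remk}

\section{More examples}\label{sec:more}
Part (i) of Theorem~\ref{thm:main} leaves out $d=2$. The examples below show that in the plane the answer depends on whether the orbitals are real or complex. We identify $\R^2$ with $\C$.

\begin{ex}
With complex orbitals, one continuous determinant suffices in the plane. On $F$ the Vandermonde matrix $V=(x_j^{i-1})_{i,j}$ is invertible. The unitary matrix $W=(VV^*)^{-1/2}V$ satisfies \eqref{eq:equiv}. For a continuous antisymmetric $\psi$, put
\[
\Phi=|\psi|^{1/N}\diag\Big(\frac{\psi}{|\psi|\det W},1,\dots,1\Big)W
\]
where $\psi\neq0$, and $\Phi=0$ elsewhere. Then $\Phi$ is a continuous orbital matrix and $\det\Phi=\psi$. So part (i) cannot be extended to complex orbitals in the plane.
\end{ex}

\begin{ex}
With real orbitals, which is the setting of \cite{Hutter}, one continuous determinant already fails for four particles. Consider two parallel dumbbells,
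\[
Z=\Big\{\big(b+\tfrac a4,\ b-\tfrac a4,\ -b+\tfrac a4,\ -b-\tfrac a4\big):|a|=|b|=1\Big\}\, .
\]
This torus is invariant under the Klein group $H$ generated by $(12)(34)$ and $(13)(24)$, which change the signs of $a$ and $b$ respectively. A permutation that maps a point of $Z$ into $Z$ preserves the partition into close pairs, so it lies in $H\cup(12)H$. The second coset is excluded by the relation $x_1-x_2=x_3-x_4$. Hence $Z$ is an even family.

The quotient is $Z/H=\R P^1\times\R P^1$. Let $t_1,t_2$ generate the mod $2$ cohomology of its factors. The bundle $E_\R$ comes from the regular representation of $H$, so
\[
w(E_\R)=(1+t_1)(1+t_2)(1+t_1+t_2)=1+t_1t_2\, .
\]
Thus $w_2\neq0$, and Lemma~\ref{lem:obstruction} applies with $K=1$. Adding fixed particles and coordinates shows that one real continuous determinant is not universal for any $N\geq4$ and $d\geq2$.
\end{ex}

\begin{ex}
No fixed number of real continuous determinants suffices in the plane either. Let $K\geq1$, $n=2^{K+1}-2$ and $N\geq2(n+1)$. Place $n+1$ pairs of particles at $b_i\pm a_i$, for $0\leq i\leq n$, with fixed centres $b_i$ that are far apart. Keep the other particles fixed and far from these. Let $Z$ be the family given by
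\[
|a_i|=1\, ,\qquad a_0a_1\cdots a_n=1\, .
\]
A permutation that maps a point of $Z$ into $Z$ exchanges the particles in an even number of pairs. So $Z$ is an even family. These permutations form a group $H$ with $Z/H=(\R P^1)^n$.

Let $e_k$ be the $k$th elementary symmetric polynomial in the generators $t_1,\dots,t_n$ of the mod $2$ cohomology. Since $t_i^2=0$, we have $e_ke_l=\binom{k+l}{k}e_{k+l}$. The pair with index $0$ is exchanged whenever an odd number of the others is, so
\[
w(E_\R)=(1+e_1)\prod_{i=1}^n(1+t_i)\, ,\qquad w_k=e_k+e_1e_{k-1}=(k+1)e_k\, .
\]
The multinomial coefficient $n!/(2!\,4!\cdots(2^K)!)$ is odd, because $2+4+\dots+2^K=n$ is a binary addition without carries. Hence $w_2w_4\cdots w_{2^K}=e_n\neq0$. By Lemma~\ref{lem:obstruction}, $K$ determinants do not suffice. For real orbitals in the plane we thus have $K_0\geq\lfloor\log_2(N+2)\rfloor-1$.
\end{ex}

\section{Discussion}\label{sec:disc}
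The universality of a single determinant in \cite{Pfau,Hutter} rests on sorting the particles, which is discontinuous for $d\geq2$. We have shown that no other construction can remove this defect in three dimensions, even if any fixed number of determinants is allowed. Two separate mechanisms limit the ansatz. The first is topological and acts on configurations without collisions. The second acts where many pairs collide at once, and is the vector-valued counterpart of the even and odd permutation analysis in \cite{GNR}. Lipschitz orbitals escape the second mechanism but not the first.

Our bounds are consistent with the density results of Carleo and Rossi \cite{CR}. Both obstructions are supported on sets of high codimension, which the norms of $H^1$ and $H^2$ do not control. Accordingly, we make no claim about variational energies, nor do we claim that the functions constructed here are eigenfunctions of a molecular Hamiltonian. The theorem concerns exact representation, uniform approximation, and the behaviour of a wave function near coalescence.

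Some quantitative questions remain. For continuous and Lipschitz orbitals in three dimensions, we do not know where between $\sqrt N$ and $N$ the true growth lies. In particular, we have not decided whether the linear bound of \cite{Ye} has the right order. For $C^1$ orbitals the growth is exponential in the plane, with a base between $\sqrt2$ and $4$, and at least exponential in higher dimensions. For smooth orbitals the problem is now equivalent, up to a polynomial factor, to the algebraic problem of computing $m(N,d)$.

\end{document}
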